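\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\bj{\mathbf{j}}
\def\a{\alpha}
\def\o{\omega}
\def\v{\varphi}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{t1}{Theorem}
\newtheorem{l1}{Lemma}
\newtheorem{p1}{Proposition}

\begin{document}
\title[Multiple Fourier series along lacunary subsequences]{On the pointwise convergence of multiple Fourier series along lacunary subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq2$. We determine how integrable a function on $\TT^d$ must be for its rectangular partial Fourier sums to converge almost everywhere when each side runs, independently of the others, through a lacunary sequence. The answer is a necessary and sufficient condition on the distribution function. In particular, convergence holds in
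$$L(\log L)^{d-1}\log\log L\,\log\log\log\log L,$$
and the last factor cannot be replaced by one of smaller order, along any sequence of rectangles. For the positive part we lift the lacunary sums to a Rademacher space, in a way that can be iterated without loss. For the negative part we place a function on a Cantor-type digital net, so that a few sign patterns serve rectangles of all eccentricities.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the behavior near $L^1$ of \textit{lacunary} partial Fourier sums in several variables. A sequence $\{n_j\}_j\subset\N$ is lacunary if $n_{j+1}\geq\rho\,n_j$ for some $\rho>1$.

We first recall the situation in one variable. For the full sequence of partial sums, the theorem of Carleson and Hunt (\cite{Ca}, \cite{Hu}) was extended by Antonov (\cite{An1}) to $L\log L\log\log\log L$, and convergence in $L\log L$ was recently announced in \cite{OA}. Konyagin (\cite{Ko2}) showed that divergence occurs in $L(\log L)^{\a}$ for $\a<1/2$.

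Lacunary sums behave much better. Konyagin proved that no Orlicz class essentially larger than $L\log\log L$ can ensure their convergence (\cite{Ko3}), and conjectured that this class does (\cite{Ko4}). Following work of Do and Lacey in the Walsh case (\cite{DL}), Lie (\cite{L1}) proved
\beq\label{lie}
\|\sup_j|S_{n_j}f|\,\|_{1,\infty}\lesssim\|f\|_1\,\log\log\Big(10+\frac{\|f\|_\infty}{\|f\|_1}\Big).
\eeq
Di Plinio (\cite{DP}) obtained convergence in $L\log\log L\log\log\log\log L$, and Lie (\cite{L2}) showed that the fourfold logarithm is needed, thereby disproving the conjecture.

Less is known in several variables. For $N\in\N^d$ put
$$S_Nf(x)=\sum_{|k_1|\leq N_1,\ldots,|k_d|\leq N_d}\hat f(k)\,e(k\cdot x),\qquad e(t)=e^{2\pi it}.$$
With no restriction on $N$, these sums can diverge everywhere for a continuous function (Fefferman, \cite{Fe}). Lacunarity restores convergence in $L^p$, $p>1$; for $d=2$ it is enough to impose it on one side (Sj\"olin, \cite{Sj}). Near $L^1$, Antonov (\cite{An2}, \cite{An3}) transferred one-dimensional convergence theorems to \textit{one-parameter} sequences of rectangles with asymptotically proportional sides, at the cost of a factor $(\log L)^{d-1}$. Konyagin (\cite{Ko1}) proved that the full sequence of cubic sums can diverge in every Orlicz class essentially larger than $L(\log L)^{d-1}\log\log L$. These results leave open the following

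\medskip
\noindent\textbf{Question.} \textit{Let $\{n^{(1)}_j\}_j,\ldots,\{n^{(d)}_j\}_j$ be lacunary, and write
$$S_{\bj}:=S_{(n^{(1)}_{j_1},\ldots,\,n^{(d)}_{j_d})},\qquad S^*f:=\sup_{\bj\in\N^d}|S_{\bj}f|.$$
Which conditions on the size of $f$ ensure that $S_\bj f\to f$ a.e.\ as $\min_ij_i\to\infty$?}
\medskip

We answer it completely. For $k\geq0$ set
$$t_k:=2^{2^{2^k}},\qquad a_k=a_k(f):=\int_{t_k<|f|\leq t_{k+1}}|f|\,(\log|f|)^{d-1}\,\log\log|f|,$$
and consider the condition\footnote{Terms with $a_k=0$ are omitted.}
\beq\label{crit}
\sum_{k\geq0}a_k\,\log\Big(e+\frac1{a_k}\Big)<\infty.
\eeq

\medskip
\noindent\textbf{Main Theorem.} \textit{Let $d\geq2$ and $f\in L^1(\TT^d)$.}

\textit{a) If \eqref{crit} holds, then for any $d$ lacunary sequences $S_\bj f\to f$ a.e.\ as $\min_ij_i\to\infty$.}

\textit{b) Suppose that \eqref{crit} fails, and let $\{N_j\}_j\subset\N^d$ be any sequence whose coordinates all tend to infinity. Then there is $g$, with $|g|$ equimeasurable with $|f|$, such that $\sup_j|S_{N_j}g|=\infty$ a.e.}

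\smallskip
\textit{Moreover, for any $d$ lacunary sequences the following hold.}

\textit{i) Let $w\geq1$ be nondecreasing. The sums $S_\bj f$ converge a.e.\ for every $f$ with}
$$\int_{|f|>4}|f|\,(\log|f|)^{d-1}\,\log\log|f|\;w(|f|)<\infty$$
\textit{if and only if}
$$\liminf_{t\to\infty}\frac{w(t)}{\log\log\log\log t}>0.$$

\textit{ii) For $1<r\leq2$, and for bounded $f\neq0$ with $A=16+\|f\|_\infty/\|f\|_1$,}
\beq\label{quant}
\|S^*f\|_r\lesssim(r')^d\,\|f\|_r,\qquad
\|S^*f\|_{1,\infty}\lesssim\|f\|_1\,(\log A)^{d-1}\log\log A.
\eeq
\medskip

Here $r'=r/(r-1)$, and implicit constants depend only on $d$ and the lacunarity constants.

Thus letting the $d$ sides vary independently costs nothing: the condition on $f$ is the same as for a single lacunary sequence of cubes, and no thinning of that sequence can relax it. The paper does not determine the optimal class for the full sequence of partial sums, in one variable or in several; see the Remarks section.

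\section{\bf Discretization of the operator}

In this section we work on $\TT=\R/\Z$ with one lacunary sequence $\{n_j\}_j$. We write $\|t\|$ for the distance from $t$ to $\Z$, $M$ for the Hardy--Littlewood maximal operator, and $H$ for the Hilbert transform, with kernel $\cot\pi t$. Let $H_\delta$ be the truncation of $H$ to $\|t\|>\delta$, and put
$$\M F:=MF+\sup_\delta|H_\delta F|.$$
We use the following classical facts.
\begin{itemize}
\item For $1<r\leq2$, the operator $\M$ has norm $O(r')$ on $L^r$ and on $L^r(\ell^2)$. This follows by interpolation from the $\ell^2$-valued weak type $(1,1)$ and $L^2$ bounds (\cite{FS}, \cite{RRT}).
\item For $p\geq2$, both $H$ and $\sup_n|S_n|$ have norm $O(p)$ on $L^p$ (\cite{Zy}, \cite{Hu}).
\item (Zygmund's inequality, \cite[Ch.~V, \S8]{Zy}.) If $\lambda_1\geq1$ and $\lambda_{j+1}\geq\rho\lambda_j$, then for $p\geq2$\footnote{The usual statement is for integer frequencies. For real ones, write $\lambda_j=\lfloor\lambda_j\rfloor+\theta_j$ and expand $e(\theta_jx)$ in a power series. The integer parts split into $O(1)$ lacunary sequences.}
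\beq\label{zyg}
\Big\|\sum_jc_j\,e(\lambda_jx)\Big\|_{L^p[0,1]}\lesssim\sqrt p\,\|c\|_{\ell^2}.
\eeq
\item (\cite{SW}, \cite{Ka}.) If $\|h_k\|_{1,\infty}\leq b_k$ and $B=\sum_kb_k<\infty$, then
\beq\label{sw}
\Big\|\sum_k|h_k|\Big\|_{1,\infty}\lesssim\sum_kb_k\Big(1+\log\frac B{b_k}\Big).
\eeq
\end{itemize}

Call a sequence of integral operators $W_j$ \textit{tame} if its kernels satisfy
$$\int|W_j(x,y)|\,|F(y)|\,dy\lesssim MF(x)\qquad\text{uniformly in }j.$$
Let $E_k$ be the conditional expectation onto the dyadic intervals of length $2^{-k}$, and choose $k_j$ with $2^{k_j}\leq n_j<2^{k_j+1}$. We proceed in three steps.

\begin{itemize}
\item The Dirichlet kernel is $\sin(2\pi nt)\cot(\pi t)+\cos(2\pi nt)$. Hence, up to a tame sequence,
$$S_{n_j}f=\sum_\pm\frac{\pm1}{2i}\,e(\pm n_jx)\,H_{1/n_j}\big(e(\mp n_j\cdot)f\big).$$

\item Expand $e(\mp n_j\cdot)=\sum_{k\geq1}d^\pm_{j,k}$, where $d^\pm_{j,k}=(E_k-E_{k-1})\,e(\mp n_j\cdot)$. Oscillation for $k\leq k_j$ and smoothness for $k>k_j$ give
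\beq\label{djk}
d^\pm_{j,k}=c^\pm_{j,k}\,\rho_k,\qquad|c^\pm_{j,k}|\lesssim2^{-|k-k_j|}.
\eeq
Here $\rho_k$ is the $k$-th Rademacher function on $\TT$, and $c^\pm_{j,k}=E_{k-1}c^\pm_{j,k}$.

\item The kernel of $H_{2^{-k}}-H_{2^{-k}}E_{k-1}$ is $O(2^k(1+2^k\|x-y\|)^{-2})$. Consequently
\beq\label{dom}
|H_{2^{-k}}E_{k-1}F|\lesssim\M F,
\eeq
and $H_{1/n_j}-H_{2^{-k}}E_{k-1}$ is tame with constant $O(1+|k-k_j|)$.
\end{itemize}

By \eqref{djk} the errors in the last step are summable in $k$. We arrive at
\beq\label{disc}
S_{n_j}=W_j+\sum_\pm\frac{\pm1}{2i}\,e(\pm n_jx)\,R_j^\pm,
\eeq
where $\{W_j\}$ is tame and $R_j^\pm$ is the linear operator
\beq\label{Rj}
R^\pm_jf:=\sum_{k\geq1}H_{2^{-k}}E_{k-1}\big(c^\pm_{j,k}\,\rho_k\,f\big).
\eeq
The sign $\pm$ plays no further role and will be suppressed.

\section{\bf The lifting and the Cantor nets}

We now describe the two constructions on which the proof rests. The first serves part a), the second part b).

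\subsection{The lifting}

Fix $1<r\leq2$. For a sequence $c$ put
$$\|c\|_{(r)}:=\max\big(\|c\|_{\ell^\infty},\,(r')^{-1/2}\|c\|_{\ell^2}\big).$$
Let $\o=\{\o_j\}_j$ be independent random signs.

\begin{l1}\label{lift}
To each finite sequence $c$ one can assign, measurably in $c$, a function $L_c(\o)$ such that
$$\E[\o_jL_c]=c_j\quad\text{for all }j,\qquad\|L_c\|_{L^r(\o)}\lesssim\|c\|_{(r)}.$$
\end{l1}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $c\neq0$ is real. Put
$$L_c=2\|c\|_{(r)}\prod_j(1+\o_j\beta_j),\qquad\beta_j=\frac{c_j}{2\|c\|_{(r)}}.$$
The coefficient of $\o_j$ is $c_j$. Since $|\beta_j|\leq1/2$, we have $\E(1+\o_j\beta_j)^r\leq1+C(r-1)\beta_j^2$. Finally, $(r-1)\sum_j\beta_j^2\leq(r-1)r'/4\leq1/2$.
\end{proof}

The next lemma is an $L^r$ version of the dyadic lemma of Tao and Wright (\cite{TW}). We need one and the same sequence to obey both the $\ell^\infty$ and the $\ell^2$ bound.

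\begin{l1}\label{maj}
Let $0\leq f\in L^r(\TT)$. There are functions $F_k$, $k\geq1$, such that
$$E_{k-1}F_k=E_{k-1}(\rho_kf),\qquad\big\|\,\|\{F_k\}_k\|_{(r)}\big\|_r\lesssim\|f\|_r.$$
\end{l1}

\begin{proof}
Normalize $\int f=1$. Put $f_k=E_kf$, $f_\infty=f$ and $f^*=\sup_kf_k\geq1$. Write
$$f_k=f_{k-1}(1+\theta_k\rho_k),$$
where $\theta_k=E_{k-1}\theta_k\in[-1,1]$. Thus $E_{k-1}(\rho_kf)=\theta_kf_{k-1}$.

Let $D=2^{r'}$, so that $2\leq D^{r-1}\leq4$. Set $\tau_{-1}=0$, and for $m\geq0$ let
$$\tau_m=\inf\{k:f_k>D^m\},\qquad B_m=\{\tau_{m-1}<\infty\}.$$
Then $f_{\tau_m}\leq2D^m$. For fixed $k\geq1$, the sets $B_{m,k}=\{\tau_{m-1}<k\leq\tau_m\}$ partition $\TT$ and are unions of dyadic intervals of length $2^{1-k}$. Define
$$F_k=\theta_kf_{\tau_m}\quad\text{on }B_{m,k}.$$
By optional stopping, $E_{k-1}F_k=\theta_kf_{k-1}$, as required.

We have $|F_k|\leq U:=(\sum_mf_{\tau_m}^r\chi_{B_m})^{1/r}$. Since $f^*\geq D^{m-1}$ on $B_m$, summing a geometric series and using Doob's inequality gives
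\beq\label{Sigma}
\int U^r\lesssim\sum_mD^{m(r-1)}\int_{B_m}f\lesssim\int f\,(f^*)^{r-1}\leq(r')^{r-1}\|f\|_r^r\lesssim\|f\|_r^r.
\eeq
This is the $\ell^\infty$ bound.

For the $\ell^2$ bound we use
$$E_{k-1}(f_k\log f_k)-f_{k-1}\log f_{k-1}\geq\tfrac12\theta_k^2f_{k-1}.$$
Summing between two consecutive stopping times, we get
$$\sum_k\int_{B_{m,k}}\theta_k^2f_{k-1}\leq2\int_{B_m}\big(f_{\tau_m}\log f_{\tau_m}-f_{\tau_{m-1}}\log f_{\tau_{m-1}}\big)\leq2\log(2D)\int_{B_m}f.$$
On $B_{m,k}$ we have $U^{r-2}F_k^2\leq\theta_k^2f_{\tau_m}^r\lesssim D^{m(r-1)}\theta_k^2f_{\tau_m}$. Therefore, by \eqref{Sigma},
$$\int U^{r-2}\sum_kF_k^2\lesssim r'\sum_mD^{m(r-1)}\int_{B_m}f\lesssim r'\,\|f\|_r^r.$$
H\"older's inequality now gives
$$\int\Big(\sum_kF_k^2\Big)^{r/2}\leq\Big(\int U^{r-2}\sum_kF_k^2\Big)^{r/2}\Big(\int U^r\Big)^{1-r/2}\lesssim(r')^{r/2}\|f\|_r^r.\qedhere$$
\end{proof}

\subsection{The Cantor nets}

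Let $Q$ be the Fourier projection on $\TT^d$ onto $\{k:k_l\leq0\text{ for all }l\}$, and put
$$\T u:=\operatorname{Re}\big((2i)^dQu\big).$$
Call $u$ \textit{alternating} if it changes sign when any one coordinate is translated by $1/2$. All coordinates of all frequencies of such a function are odd. On alternating functions, $Q$ is therefore the tensor product of $d$ copies of $(I-iH)/2$.

Fix a prime $\varpi\geq d$.

\begin{l1}\label{net}
There is a constant $\kappa=\kappa(d)\geq100$ with the following property. Let $q$ be a power of $\varpi$, let $h\geq0$ be an integer with $\varpi^{h+d}\leq q$, and put $K=\kappa q$. Then there is a set $\A$ with $|\A|\leq2q^{3d}$, equipped with an involution $\a\mapsto-\a$, such that for each integer $n\geq2(h+d)$ one can find:
\begin{itemize}
\item a function $\mu\geq0$ on $\TT^d$ with
$$\int\mu=1,\qquad\mu\leq K^{2dn},\qquad|\supp\mu|\leq2^dq^nK^{-2dn};$$
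\item real alternating functions $u_\a$, $\a\in\A$, with $|u_\a|\leq\mu$ and $u_{-\a}=-u_\a$;
\item sets $X_0,\ldots,X_h\subset\TT^d$ with $|X_t|\approx n^{d-1}\kappa^{t-n}$, such that
\beq\label{netlow}
\max_{\a\in\A}\T u_\a\gtrsim\kappa^{n-t}(\log q)^d\qquad\text{a.e.\ on }X_t.
\eeq
\end{itemize}
\end{l1}

\begin{proof}
\textit{The measure.} Identify $\F_q$ with the set of digits $\{0,\ldots,q-1\}$ in any way. For $P\in\F_q[z]$ of degree less than $n$, and for $1\leq l\leq d$, write
$$P(z)=\sum_{m<n}c_{l,m}(P)\,(z-l)^m.$$
The points $1,\ldots,d$ are distinct in the prime field $\F_\varpi$. The Chinese remainder theorem therefore gives the following property, for any integers $i_l\geq0$ with $|i|:=\sum_li_l\leq n$:
\beq\label{crt}
\text{each choice of the digits }\{c_{l,m}\}_{m<i_l,\ l\leq d}\text{ comes from exactly }q^{n-|i|}\text{ polynomials.}
\eeq
Let $y(P)$ be the point with coordinates $\sum_mc_{l,m}(P)K^{-m-1}$, and let $\mu_P$ be the uniform probability density on $y(P)+[0,K^{-2n}]^d$. For signs $\epsilon(P)$, define the alternating function
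$$u[\epsilon](x)=2^{-d}q^{-n}\sum_{\sigma\in\{0,1\}^d}(-1)^{|\sigma|}\sum_P\epsilon(P)\,\mu_P(x-\sigma/2).$$
Let $\mu$ be the same sum with all signs deleted. It has the three stated properties, and $|u[\epsilon]|\leq\mu$.

Suppose that no coordinate $x_l$ belongs to the corresponding projection of $\supp\mu$. Since $\cot\pi t-\cot\pi(t-\frac12)=2/\sin2\pi t$, we then have
\beq\label{Tu}
\T u[\epsilon](x)=q^{-n}\sum_P\epsilon(P)\int\prod_{l=1}^d\frac1{\sin2\pi(x_l-y_l)}\,\mu_P(y)\,dy.
\eeq

\textit{The sets.} Let $0\leq t\leq h$ and $|i|=n-d-t$. Let $X(i)$ consist of the points $x$ such that, for every $l$,
\beq\label{Xi}
x_l\in\sum_{m<i_l}c^*_{l,m}K^{-m-1}+K^{-i_l-1}\big(\theta_l+[\tfrac13,\tfrac23]\big)
\eeq
for some digits $c^*_{l,m}$ and $\theta_l$. Thus $x_l$ follows a Cantor set for $i_l$ digits and then falls into a gap.

The digits after a given position, together with the thickening in $\mu_P$, contribute at most $3/\kappa$ units of that position. It follows that $x$ determines $i$, so that the sets $X(i)$ are disjoint. It also follows that \eqref{Tu} applies on $X(i)$, with $\sin2\pi(x_l-y_l)$ of the same sign and size as $x_l-y_l$. Each $X(i)$ has measure $3^{-d}\kappa^{t-n}$. We let $X_t$ be their union over the $\binom{n-t-1}{d-1}\approx n^{d-1}$ choices of $i$.

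\textit{The estimate.} Fix $x$ as in \eqref{Xi}. Call $P$ \textit{near} if $c_{l,m}(P)=c^*_{l,m}$ for all $l$ and all $m<i_l$. Suppose that the signs satisfy
\beq\label{signs}
\epsilon(P)=\prod_l\sgn\big(\theta_l+\tfrac12-c_{l,i_l}(P)\big)\qquad\text{for all near }P.
\eeq
For near $P$ and $y\in\supp\mu_P$, the difference $x_l-y_l$ has the sign of the $l$-th factor in \eqref{signs}, and
$$|x_l-y_l|\approx K^{-i_l-1}\big(1+|\theta_l-c_{l,i_l}(P)|\big).$$
Hence all near polynomials contribute positively to \eqref{Tu}. By \eqref{crt}, each value of $\{c_{l,i_l}\}_l$ is taken by $q^t$ of them. Their total contribution is therefore at least
\beq\label{near}
c_d\,q^{t-n}K^{|i|+d}(\log q)^d=c_d\,\kappa^{n-t}(\log q)^d.
\eeq

For any other $P$, let $i'_l\leq i_l$ be the number of initial digits $c_{l,m}(P)$ that agree with $c^*_{l,m}$. Then $i'\neq i$. If $i'_l<i_l$, then
$$|x_l-y_l|\geq\tfrac12K^{-i'_l-1}\,|c_{l,i'_l}(P)-c^*_{l,i'_l}|,$$
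and if $i'_l=i_l$, the previous estimate for $|x_l-y_l|$ holds. We sum over the digits $\{c_{l,i'_l}\}_l$ and use \eqref{crt} again. The polynomials with a given $i'$ contribute, in absolute value, at most
$$C_d\,q^{-|i'|-d}K^{|i'|+d}(\log q)^d=C_d\,\kappa^{n-t}(\log q)^d\,\kappa^{-(|i|-|i'|)}.$$
The constants $c_d$ and $C_d$ do not depend on $\kappa\geq100$. For large $\kappa$, the sum over $i'\neq i$ is thus at most half of \eqref{near}.

\textit{The sign patterns.} It remains to realize \eqref{signs}, for all $x$, within one small family. Let $\gamma(P)\in\F_q^{h+d}$ list the coefficients of $z^{n-h-d},\ldots,z^{n-1}$ in $P$. Divide $P$ by $\Pi_i=\prod_l(z-l)^{i_l}$:
$$P=P_0+\Pi_iP_1,\qquad\deg P_0<|i|.$$
The remainder $P_0$ is the same for all near $P$. The polynomial $\Pi_i$ is monic, has coefficients in $\F_\varpi$, and has degree at least $n-h-d$. So the coefficients of $P_1$ are $\F_\varpi$-linear combinations of the entries of $\gamma(P)$. Moreover,
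$$c_{l,i_l}(P)=c_{l,i_l}(P_0)+P_1(l)\prod_{l'\neq l}(l-l')^{i_{l'}}.$$
Consequently, for near $P$,
$$\{c_{l,i_l}(P)\}_l=v+B\gamma(P),$$
where $v\in\F_q^d$ and the $d\times(h+d)$ matrix $B$ over $\F_\varpi$ depend only on $x$.

Let $\A$ be the set of all quadruples $\a=(\pm,v,B,\theta)$, and let $u_\a=u[\epsilon_\a]$, where
$$\epsilon_\a(P)=\pm\prod_l\sgn\big(\theta_l+\tfrac12-(v+B\gamma(P))_l\big).$$
Then $|\A|=2q^{2d}\varpi^{d(h+d)}\leq2q^{3d}$, and \eqref{netlow} follows.
\end{proof}

\section{\bf The proof of the Main Theorem}

We treat convergence first, then divergence, and finally the assertions i) and ii). Throughout, for $\nu\geq1$ and $k\geq0$,
$$\Omega_\nu=\{2^{2^\nu}<|f|\leq2^{2^{\nu+1}}\},\qquad m_\nu=\int_{\Omega_\nu}|f|,$$
$$I_k=\{\nu:2^k\leq\nu<2^{k+1}\},\qquad\ell_k=\log_2t_{k+1}=2^{2^{k+1}}.$$
With this notation,
\beq\label{ak}
a_k\approx2^k\sum_{\nu\in I_k}2^{\nu(d-1)}m_\nu.
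\eeq

\subsection{The convergence}

Our goal is the following estimate.

\begin{t1}\label{weak}
Let $1<s\leq4/3$. Let $f=\sum_\nu f_\nu$ be a finite sum of bounded functions on $\TT^d$, and let $s\leq r_\nu\leq2$. Then
$$\|S^*f\|_{1,\infty}\lesssim\log s'\,\Big(\sum_\nu(r_\nu')^{d-1}\|f_\nu\|_{r_\nu}+4^{-s'}\|f\|_2\Big).$$
\end{t1}

It follows from two propositions. The first handles $d-1$ of the variables and the second handles the remaining one. By monotone convergence, we may restrict all indices to finite sets.

\begin{p1}\label{strong}
Let $R_\bj$ be a product of $m\leq d$ operators of the form \eqref{Rj}, acting in distinct variables and having independent indices $\bj=(j_1,\ldots,j_m)$. For $1<r\leq2$,
$$\big\|\sup_\bj|R_\bj f|\big\|_r\lesssim(r')^m\|f\|_r,\qquad
\Big\|\Big(\sum_\bj|R_\bj f|^2\Big)^{1/2}\Big\|_r\lesssim(r')^{3m/2}\|f\|_r.$$
\end{p1}

\begin{p1}\label{vector}
Let $1<s\leq4/3$ and $p=\log_2s'$. Let $G$ be a function on $\TT$ with values in a finite-dimensional $\ell^p$ space. Then, for an appropriate constant $C$ and all $\lambda>0$,
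$$\big|\{\sup_j\|S_{n_j}G\|_{\ell^p}>Cp\lambda\}\big|\lesssim\lambda^{-s}\int\|G\|_{\ell^p}^s.$$
\end{p1}

We begin with the case of one variable in Proposition \ref{strong}.

\begin{l1}\label{one}
For $f\in L^r(\TT)$ we have $\big\|\,\|\{R_jf\}_j\|_{(r)}\big\|_r\lesssim r'\,\|f\|_r$.
\end{l1}

\begin{proof}
We first claim that, for any finite sequence of functions $G=\{G_j\}$,
\beq\label{MY}
\big\|\,\|\{\M G_j\}_j\|_{(r)}\big\|_r\lesssim r'\,\big\|\,\|G\|_{(r)}\big\|_r.
\eeq
The $\ell^2$ part is the vector-valued bound recalled in Section 2. For the $\ell^\infty$ part, put $L(x,\o)=L_{G(x)}(\o)$. Since $G_j=\E[\o_jL]$, we have
$$\sup_j\M G_j\leq\E\,\M L(\cdot,\o).$$
The scalar bound for $\M$, Fubini's theorem and Lemma \ref{lift} prove \eqref{MY}.

By linearity we may assume that $f\geq0$. Take $F_k$ from Lemma \ref{maj}. Since $c_{j,k}=E_{k-1}c_{j,k}$, we may replace $\rho_kf$ by $F_k$ in \eqref{Rj}. Then \eqref{dom} gives
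$$|R_jf|\lesssim\sum_{l\in\Z}\M\big(c_{j,k_j+l}\,F_{k_j+l}\big),$$
where terms with $k_j+l<1$ are omitted. The map $j\mapsto k_j$ takes each value $O(1)$ times. By \eqref{djk}, we therefore have pointwise
$$\|\{c_{j,k_j+l}F_{k_j+l}\}_j\|_{(r)}\lesssim2^{-|l|}\,\|\{F_k\}_k\|_{(r)}.$$
Apply \eqref{MY} and Lemma \ref{maj}, and sum in $l$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{strong}.}
Write $R_\bj=R^{(m)}_{j_m}\cdots R^{(1)}_{j_1}$, and let $\o^1,\ldots,\o^m$ be independent sequences of signs. Put $G_0=f$. Given $G_{i-1}(x,\o^1,\ldots,\o^{i-1})$, define
$$G_i(x,\o^1,\ldots,\o^i)=L_c(\o^i),\qquad c=\{R^{(i)}_jG_{i-1}(x,\o^1,\ldots,\o^{i-1})\}_j.$$
Lemmas \ref{lift} and \ref{one} and Fubini's theorem give $\|G_i\|_r\lesssim r'\|G_{i-1}\|_r$, the norms being taken in all variables. Hence
$$\|G_m\|_r\lesssim(r')^m\|f\|_r.$$
The lifting is not linear, but the operators $R^{(i)}_j$ are. Averaging successively in $\o^m,\ldots,\o^1$, we thus obtain
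$$R_\bj f=\E\big[\o^1_{j_1}\cdots\o^m_{j_m}\,G_m\big].$$
It follows that $\sup_\bj|R_\bj f|\leq\E|G_m|$, which proves the first estimate.

By Khinchin's and Minkowski's inequalities, iterated $m$ times, the $L^{r'}$ norm of $\sum_\bj c_\bj\,\o^1_{j_1}\cdots\o^m_{j_m}$ is $O((r')^{m/2}\|c\|_{\ell^2})$. By duality,
$$\|\{R_\bj f\}_\bj\|_{\ell^2}\lesssim(r')^{m/2}\|G_m\|_{L^r(\o)},$$
and the second estimate follows. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{vector}.}
Write $|\cdot|$ for the norm of $\ell^p$, and note that $p\geq2$. We may assume that $\lambda=1$ and $\Delta:=\int|G|^s\leq1$.

Let $\{I\}$ be the maximal dyadic intervals on which the average of $|G|^s$ exceeds $1$. The Calder\'on--Zygmund decomposition gives $G=G_0+\sum_Ib_I$, where $b_I$ is supported in $I$ and
$$|G_0|\leq2,\quad\int|G_0|^s\leq\Delta,\quad\sum_I|I|\leq\Delta,\quad\int b_I=0,\quad\int|b_I|^s\lesssim|I|.$$
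Applying the scalar $L^p$ bound to each coordinate, we get
$$\int\sup_j|S_{n_j}G_0|^p\leq(C_1p)^p\Delta.$$
Chebyshev's inequality disposes of $G_0$. The cosine term of the Dirichlet kernel contributes $O(\Delta)=O(1)$ when applied to $\sum_Ib_I$. For each choice of sign, it remains to estimate
$$\sup_j\Big|H\Big(\sum_Ie(\pm n_j\cdot)\,b_I\Big)\Big|\qquad\text{outside }\bigcup_I3I.$$

Let $\beta_{I,j}$ be the average of $e(\pm n_j\cdot)b_I$ over $I$. The function $e(\pm n_j\cdot)b_I-\beta_{I,j}\chi_I$ has mean zero and $L^1$ norm $O(|I|)$. Outside $3I$, its Hilbert transform is $O(|I|^2/\operatorname{dist}(x,I)^2)$, uniformly in $j$. The sum of these majorants has integral $O(\Delta)$, which is acceptable.

We claim that
\beq\label{beta}
\Big(\sum_j|\beta_{I,j}|^p\Big)^{1/p}\lesssim1.
\eeq
If $n_j|I|\leq1$, then $|\beta_{I,j}|\lesssim n_j|I|$ because $b_I$ has mean zero, and these terms are summable. For the other $j$, rescale $I$ to $[0,1]$ and consider the linear map $b_I\mapsto\{\beta_{I,j}\}_j$. By \eqref{zyg}, Minkowski's inequality and duality, it maps $L^s(\ell^2)$ to $\ell^2(\ell^2)$ with norm $O(\sqrt{s'})$. It trivially maps $L^s(\ell^\infty)$ to $\ell^\infty(\ell^\infty)$ with norm $1$. By interpolation, its norm from $L^s(\ell^p)$ to $\ell^p(\ell^p)$ is $O((s')^{1/p})=O(1)$. This proves \eqref{beta}.

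From \eqref{beta} and the $L^p$ bound for $H$, we get
$$\int\sum_j\Big|H\Big(\sum_I\beta_{I,j}\chi_I\Big)\Big|^p\leq(C_2p)^p\Delta.$$
One more application of Chebyshev's inequality ends the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{weak}.}
Insert \eqref{disc} in each of the first $d-1$ variables. Operators acting in different variables commute, and the unimodular factors disappear when absolute values are taken. We get $O(1)$ terms, of two kinds.

Suppose that a term contains a tame operator, say in the variable $x_i$. Insert \eqref{disc} in the last variable too, and move all tame operators to the left. Each resulting term is dominated by $M_i\Phi(f)$. Here $M_i$ is the maximal operator in $x_i$, and $\Phi(f)$ is obtained by applying $d-1-m$ other one-variable maximal operators to some $\sup_\bj|R_\bj f|$ with $m$ factors. By Proposition \ref{strong},
$$\|M_i\Phi(f)\|_{1,\infty}\lesssim\|\Phi(f)\|_1\leq\sum_\nu\|\Phi(f_\nu)\|_{r_\nu}\lesssim\sum_\nu(r'_\nu)^{d-1}\|f_\nu\|_{r_\nu}.$$

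Any other term is dominated by $\sup_j\|S_{n_j^{(d)}}G\|_{\ell^p}$. Here the partial sum acts in $x_d$, $p=\log_2s'$, and $G=\{R_\bj f\}_{\bj\in\N^{d-1}}$. We apply Proposition \ref{vector} in $x_d$ and integrate in the other variables. This bounds the weak $L^s$ norm of the term, and hence its weak $L^1$ norm, by
$$Cp\,\|G\|_{L^s(\ell^p)}\leq Cp\,\|G\|_{L^1(\ell^p)}^{1-2/s'}\|G\|_{L^2(\ell^p)}^{2/s'}\lesssim p\,\big(\|G\|_{L^1(\ell^p)}+4^{-s'}\|G\|_{L^2(\ell^p)}\big).$$
Proposition \ref{strong} gives $\|G\|_{L^2(\ell^p)}\lesssim\|f\|_2$. Together with $\|c\|_{\ell^p}\leq\|c\|_{\ell^2}^{2/p}\|c\|_{\ell^\infty}^{1-2/p}$, it also gives
$$\|G\|_{L^1(\ell^p)}\lesssim\sum_\nu(r'_\nu)^{(d-1)(1+1/p)}\|f_\nu\|_{r_\nu}.$$
Since $(r'_\nu)^{1/p}\leq(s')^{1/p}=2$, the theorem follows. \qed

\medskip
\noindent\textbf{Proof of part a).}
Inserting \eqref{disc} in all variables and using Proposition \ref{strong}, we obtain the first estimate in \eqref{quant}. By the density of trigonometric polynomials, $S_\bj f\to f$ a.e.\ for $f\in L^2$.

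Now assume \eqref{crit}. Put $f_\nu=f\chi_{\Omega_\nu}$ and $f^{[k]}=\sum_{\nu\in I_k}f_\nu$. We apply Theorem \ref{weak} to $f^{[k]}$ with $s'=\ell_k$ and $r'_\nu=2^{\nu+1}$. We have $\|f^{[k]}\|_2\leq2^{\ell_k}$ and
$$\|f_\nu\|_{r_\nu}\leq2\,m_\nu^{1-1/r'_\nu}\lesssim m_\nu+2^{-r'_\nu}.$$
In view of \eqref{ak}, this gives
$$\|S^*f^{[k]}\|_{1,\infty}\lesssim a_k+2^{-k}.$$
By \eqref{sw} and \eqref{crit}, the maximal function $S^*(\sum_{k\geq k_0}f^{[k]})$ tends to zero in measure as $k_0\to\infty$. So does $\sum_{k\geq k_0}f^{[k]}$ itself. Since $f-\sum_{k\geq k_0}f^{[k]}$ is bounded, we conclude that $\limsup|S_\bj f-f|=0$ a.e. \qed

\subsection{The divergence}

Fix $\{N_j\}_j$ as in part b), and assume that \eqref{crit} fails. Part b) will follow from this finite version.

\begin{p1}\label{stage}
For every $0<\eta<1$ and every $k_0$, there are an integer $J$ and a bounded function $g\geq0$ such that $g$ is equimeasurable with $|f|\chi_B$ for some $B\subset\{|f|>t_{k_0}\}$, and
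$$\big|\{\max_{j\leq J}|S_{N_j}g|>1/\eta\}\big|>1-\eta.$$
\end{p1}

Put $a_k^*=\min(a_k,1)$. Let $c_1>0$ be small and $k_*$ large, both depending only on $d$. Call $k$ \textit{admissible} if $k\geq k_*$ and $a_k\geq\exp(-c_12^k)$. The other values of $k$ make a finite contribution to \eqref{crit}. Hence
\beq\label{div}
\sum_{k\text{ admissible}}a_k^*\log\Big(e+\frac1{a_k^*}\Big)=\infty.
\eeq
We first realize a single term of this series.

\begin{l1}\label{block}
Let $k$ be admissible. There is a set $\A_k$ with $|\A_k|\leq2\ell_k^{3/100}$ and, for each $\nu\in I_k$, there are a function $\v_\nu\geq0$ and real alternating functions $U_{\nu,\a}$, $\a\in\A_k$, such that
\beq\label{phi}
|U_{\nu,\a}|\leq\v_\nu\leq2^{2^\nu/4},\qquad\int\v_\nu\leq\frac{m_\nu}2,\qquad|\supp\v_\nu|\leq2^{-\nu}.
\eeq
Moreover, the function $Y_k:=\max_{\a\in\A_k}\T\big(\sum_{\nu\in I_k}U_{\nu,\a}\big)$ is nonnegative, and
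\beq\label{Yk}
\int\min(Y_k,1)\gtrsim a_k^*\log\Big(e+\frac1{a_k^*}\Big).
\eeq
\end{l1}

\begin{proof}
Let $q$ be the largest power of $\varpi$ not exceeding $\ell_k^{1/(100d)}$, so that $\log q\approx2^k$. With $K=\kappa q$, put
$$n_\nu=\Big\lfloor\frac{2^\nu}{8d\log_2K}\Big\rfloor,\qquad\Gamma_\nu=n_\nu^{d-1}(\log q)^d,\qquad w_\nu=\kappa^{-n_\nu}(\log q)^{-d}.$$
Since $2^\nu\geq\ell_k^{1/2}$, we have $n_\nu\geq\ell_k^{1/3}$ for large $k$.

By \eqref{ak}, $\sum_{\nu\in I_k}m_\nu\Gamma_\nu\approx a_k$. For a small constant $c_0$ we can therefore choose $0\leq m'_\nu\leq m_\nu/2$ with
$$\sum_{\nu\in I_k}m'_\nu\Gamma_\nu=b:=c_0a_k^*\leq1.$$
Let $h=\lfloor\log_\kappa(1/b)\rfloor$. Admissibility, with $c_1$ small and $k_*$ large, ensures that $\varpi^{h+d}\leq q$ and $n_\nu\geq2(h+d)$. Apply Lemma \ref{net} with $n=n_\nu$. We obtain $\mu_\nu$, $u_{\nu,\a}$ and $X_{\nu,t}$, with an index set $\A_k$ that does not depend on $\nu$.

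Put $L_\nu=\lfloor m'_\nu/w_\nu\rfloor$. Take independent uniform points $z_{\nu,i}\in\TT^d$ and independent random signs $\sigma_{\nu,i}$, and define
$$\v_\nu=w_\nu\sum_{i\leq L_\nu}\mu_\nu(\cdot-z_{\nu,i}),\qquad U_{\nu,\a}=w_\nu\sum_{i\leq L_\nu}\sigma_{\nu,i}\,u_{\nu,\a}(\cdot-z_{\nu,i}).$$
Then $\int\v_\nu\leq m'_\nu\leq1$ and $\v_\nu\leq K^{2dn_\nu}\leq2^{2^\nu/4}$. Also
$$|\supp\v_\nu|\leq w_\nu^{-1}\,2^dq^{n_\nu}K^{-2dn_\nu}\leq(2\log q)^dK^{-n_\nu}\leq2^{-\nu}.$$
This proves \eqref{phi}. Because of the involution on $\A_k$, we have $Y_k=\max_\a|\T(\sum_\nu U_{\nu,\a})|\geq0$.

For $0\leq t\leq h$ we have $|X_{\nu,t}|\approx\kappa^tw_\nu\Gamma_\nu$. The loss in rounding $L_\nu$ is at most $\sum_\nu w_\nu\Gamma_\nu=\sum_\nu n_\nu^{d-1}\kappa^{-n_\nu}$, and for large $k$ this is at most $b/2$. Hence
$$\sum_\nu L_\nu|X_{\nu,t}|\approx\kappa^tb\leq1.$$
A given point $x$ therefore lies in some translate $z_{\nu,i}+X_{\nu,t}$ with probability $\gtrsim\kappa^tb$.

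Suppose that it does, and fix such a pair $(\nu,i)$. By \eqref{netlow}, there is $\a$ with
$$w_\nu\,\T u_{\nu,\a}(x-z_{\nu,i})\geq c\,\kappa^{-t}.$$
The choice of $(\nu,i)$ and $\a$ does not involve the signs. Whatever the other signs are, one of the two values of $\sigma_{\nu,i}$ gives $Y_k(x)\geq c\kappa^{-t}$. Thus, for a.e.\ $x$,
$$\mathbb P\big(Y_k(x)\geq c\kappa^{-t}\big)\gtrsim\kappa^tb,\qquad0\leq t\leq h.$$
It follows that $\E\int\min(Y_k,1)\gtrsim(h+1)\,b$, and some choice of the points and signs gives \eqref{Yk}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{stage}.}
It is enough to prove the statement with an exceptional set of measure $O(\eta)$. We may increase $k_0$, and so assume that $k_0\geq1$ and $\sum_{\nu\geq2^{k_0}}2^{-\nu}\leq\eta$. By \eqref{div} and \eqref{Yk}, there is a finite set $\K$ of admissible $k\geq k_0$ for which
$$\Sigma:=\sum_{k\in\K}\int\min(Y_k,1)$$
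is as large as we wish in terms of $\eta$. Below, $k\in\K$ and $\nu\in I_k$.

\smallskip
\textit{Step 1: nesting the blocks.} Let $\a_k(x)\in\A_k$ be a measurable choice of an index attaining the maximum in $Y_k(x)$. We shall choose positive integers $\Lambda_k$, in decreasing order of $k$, each much larger than those already chosen. Let $\A=\prod_{k\in\K}\A_k$, and put
$$\iota(x)=\{\a_k(\Lambda_kx)\}_{k\in\K}\in\A.$$
For $\iota\in\A$, define
$$A_{k,\iota}=\{x:\iota_{k'}(x)=\iota_{k'}\text{ for all }k'\in\K,\ k'>k\},$$
$$v_{\nu,\iota}(x)=\chi_{A_{k,\iota}}(x)\,U_{\nu,\iota_k}(\Lambda_kx),\qquad v_\iota=\sum_\nu v_{\nu,\iota}.$$
For a given $x$, the number of $\iota$ with $x\in A_{k,\iota}$ is
\beq\label{count}
\prod_{k'\in\K,\ k'\leq k}|\A_{k'}|\leq2^{k+1}\ell_k^{3/50}\leq2^\nu/4.
\eeq

The set $A_{k,\iota}$ is fixed before $\Lambda_k$ is chosen. For a measurable set $A$ and a bounded alternating function $U$, we have
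\beq\label{loc}
\big\|Q\big(\chi_A\,U(\Lambda\cdot)\big)-\chi_A\,(QU)(\Lambda\cdot)\big\|_2\to0\qquad\text{as }\Lambda\to\infty.
\eeq
Indeed, replace $\chi_A$ and $U$ by their Fej\'er means. The two expressions then agree for large $\Lambda$, since no frequency of $U$ has a zero coordinate. The error of this replacement is controlled by $L^4$ norms, uniformly in $\Lambda$.

Similarly, as $\Lambda_k\to\infty$, the covariance of $\min(Y_k(\Lambda_k\cdot),1)$ with any fixed bounded function tends to zero. So we can arrange that $\sum_k\min(Y_k(\Lambda_k\cdot),1)$ has variance at most $\Sigma+1$. Its mean is $\Sigma$.

Note that $x\in A_{k,\iota(x)}$ for every $k$. Chebyshev's inequality and \eqref{loc} now allow us to fix the $\Lambda_k$ so that
\beq\label{big}
2^d\,|Qv_{\iota(x)}(x)|\geq\T v_{\iota(x)}(x)\geq\sum_kY_k(\Lambda_kx)-1\geq\frac\Sigma2-1
\eeq
outside a set of measure $O(\eta)$.

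\smallskip
\textit{Step 2: choosing the frequencies.} Order the finite set $\A$. We assign to each $\iota$, in turn, a member $N_\iota$ of the given sequence, all of whose coordinates are much larger than those of its predecessors. With $\tilde\v_\nu=\v_\nu(\Lambda_k\cdot)$ and the convention $0/0=0$, put
$$\psi_\nu(x)=\tilde\v_\nu(x)\prod_{\iota\in\A}\Big(1+\frac{v_{\nu,\iota}(x)}{\tilde\v_\nu(x)}\cos(2\pi N_\iota\cdot x)\Big),\qquad\psi=\sum_\nu\psi_\nu.$$
By \eqref{phi} and \eqref{count}, and by the Riemann--Lebesgue lemma when the $N_\iota$ grow fast enough,
\beq\label{psi}
0\leq\psi_\nu\leq2^{2^\nu/2},\qquad\int\psi_\nu\leq m_\nu.
\eeq
Expanding the products, we get
$$\psi=\sum_{Z\subset\A}v_Z\prod_{\iota\in Z}\cos(2\pi N_\iota\cdot x).$$
The functions $v_Z$ are real, bounded and independent of the frequencies, and $v_{\{\iota\}}=v_\iota$. All of them are supported in $F=\bigcup_\nu\supp\tilde\v_\nu$, which has measure at most $\eta$.

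We claim that, with an error as small as we please in $L^2$,
\beq\label{corner}
S_{N_\iota}\psi=\operatorname{Re}\big(e(N_\iota\cdot x)\,Qv_\iota\big)+(\text{a function supported in }F).
\eeq
To see this, approximate the $v_Z$ in $L^2$ by real trigonometric polynomials before choosing the frequencies. Write the cosines as sums of exponentials.

Each resulting term with $Z\neq\{\iota\}$ has its spectrum either entirely inside or entirely outside the rectangle determined by $N_\iota$. This is clear unless $\max Z=\iota$. In that case it is decided, in all coordinates at once, by the relative sign of the two largest frequencies. Such a term is thus either reproduced or annihilated by $S_{N_\iota}$. For $Z=\{\iota\}$, the corner of the rectangle produces the first term in \eqref{corner}. Undoing the approximation proves the claim.

The function $Qv_\iota$ and the set $\{x:\iota(x)=\iota\}$ do not depend on $N_\iota$. By the Riemann--Lebesgue lemma and Weyl's criterion, the phase $N_\iota\cdot x+(2\pi)^{-1}\arg Qv_\iota(x)$ becomes equidistributed modulo $1$ on this set as $N_\iota\to\infty$. So we can also arrange that
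$$\big|\operatorname{Re}\big(e(N_{\iota(x)}\cdot x)\,Qv_{\iota(x)}(x)\big)\big|\geq\eta\,|Qv_{\iota(x)}(x)|$$
outside a set of measure $O(\eta)$. Together with \eqref{big} and \eqref{corner}, and with $\Sigma$ large enough, this gives
\beq\label{psibig}
\max_\iota|S_{N_\iota}\psi|>1+1/\eta\qquad\text{outside a set of measure }O(\eta).
\eeq

\smallskip
\textit{Step 3: matching the distribution.} Partition $\TT^d$ into small congruent cubes $R$. By \eqref{psi}, there are pairwise disjoint sets $B_{R,\nu}\subset\Omega_\nu$ with
$$\int_{B_{R,\nu}}|f|=\int_R\psi_\nu.$$
Since $|f|>2^{2^\nu}$ on $\Omega_\nu$, \eqref{psi} also gives
$$\sum_\nu|B_{R,\nu}|\leq|R|\sum_{\nu\geq2}2^{-2^\nu/2}\leq|R|.$$
We can therefore rearrange the restriction of $|f|$ to $\bigcup_\nu B_{R,\nu}$ inside $R$. Doing so for every $R$ defines a bounded function $g\geq0$ with the required distribution, and $\int_Rg=\int_R\psi$ for all $R$.

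Only finitely many Dirichlet kernels are involved, and they are uniformly continuous. If the cubes are small enough, then $|S_{N_\iota}g-S_{N_\iota}\psi|\leq1$ for all $\iota$. The proposition now follows from \eqref{psibig}. \qed

\medskip
\noindent\textbf{Proof of part b).}
Apply Proposition \ref{stage} successively with $\eta=2^{-s}$, $s\geq1$, to get functions $g_s$ and integers $J_s$. At each stage choose $k_0$ so that $t_{k_0}$ exceeds the bounds of all earlier functions. The corresponding subsets $B$ are then disjoint.

Since $|\{g_s\neq0\}|\leq\|f\|_1/t_{k_0}$, we can also make the later supports as small as we wish. In particular, we may delete all later supports from that of $g_s$ while changing $S_{N_j}g_s$ by at most $1$ for $j\leq J_s$. We keep the name $g_s$ for the modified functions, which have disjoint supports. By the Borel--Cantelli lemma,
\beq\label{BC}
\sup_{s\geq1}\sup_j|S_{N_j}g_s(x)|=\infty\qquad\text{for a.e.\ }x.
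\eeq
Rearrange the unused part of $|f|$ as a function $g_0\geq0$ on the complement of these supports. Put
$$g=\sum_{s\geq0}e(\theta_s)\,g_s,$$
with $\theta_s$ independent and uniform on $\TT$. Then $|g|$ is equimeasurable with $|f|$.

For complex numbers $a$ and $b\neq0$, the probability that $|a+e(\theta)b|\leq\lambda$ is $O(\lambda/|b|)$. Conditioning on all phases except $\theta_s$, we get
$$\mathbb P\big(\sup_j|S_{N_j}g(x)|\leq\lambda\big)\lesssim\inf_{s\geq1,\ j}\frac\lambda{|S_{N_j}g_s(x)|}.$$
By \eqref{BC}, the right side vanishes for a.e.\ $x$ and all $\lambda$. By Fubini's theorem, almost every choice of the phases gives the required function $g$. \qed

\subsection{The assertions i) and ii)}

The first estimate in \eqref{quant} was obtained in the proof of part a). For the second, apply Theorem \ref{weak} to the single function $f$, with $r_\nu=s$ and $s'=\log_2A$. Then $\|f\|_s\leq2\|f\|_1$ and $4^{-s'}\|f\|_2\leq\|f\|_1$. This proves ii).

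For i), note that $\log\log\log\log t\approx\log k$ when $t_k<t\leq t_{k+1}$ and $k$ is large. If the lower limit is positive, the hypothesis on $f$ gives $\sum_{k\geq2}a_k\log k<\infty$. Distinguishing the cases $a_k\geq k^{-2}$ and $a_k<k^{-2}$, we see that
$$a_k\log(e+1/a_k)\lesssim a_k\log k+k^{-3/2}.$$
Thus \eqref{crit} holds, and part a) applies.

If the lower limit is zero, the monotonicity of $w$ gives large integers $k_s$ with $k_{s+1}\geq2k_s$ and $w(t_{k_s})\leq2^{-s}\log k_s$. Let $f$ take the values $t_{k+1}$ on disjoint sets, chosen so that
$$a_k=\frac1{k_s\log k_s}\quad\text{for }k_s/2\leq k<k_s,$$
and let $f$ vanish elsewhere. The integral in i) is then $O(\sum_s2^{-s})$, while each $s$ contributes $\gtrsim1$ to \eqref{crit}. Part b), applied to $N_j=(n^{(1)}_j,\ldots,n^{(d)}_j)$, completes the proof. \qed

\section{\bf Remarks}

1) The two propositions of Section 4.1 have different roles. The scalar case of Proposition \ref{vector} gives \eqref{lie}. Its proof combines Zygmund's inequality, used for this problem in \cite{DL}, \cite{L1} and \cite{DP}, with a multi-frequency Calder\'on--Zygmund argument in the spirit of \cite{NOT}. It has a factor $p\approx\log\log A$, which we can afford in one variable only.

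The other variables require a strong estimate with no such factor. In one variable, the sharp strong $L^1$ theorem is due to Lie (\cite{L3}), but a bound for a supremum cannot be iterated directly. The lifting turns it into a scalar $L^r$ inequality on a larger space, to which Fubini's theorem applies. Passing to Rademacher variables by Riesz products is a classical device (see \cite{Pi}), and $\|\cdot\|_{(r)}$ is dual, up to constants, to the norm that describes the moments of Rademacher sums (\cite{Hi}).

\medskip
2) The negative part draws on several earlier ideas. The polynomial point set in Lemma \ref{net} is a net of the type introduced by Faure (\cite{Fa}), with gaps inserted between the digits. The use of many eccentricities goes back to the construction of Bohr (see \cite{Sa}), and appears for cubic sums in \cite{Ko1}. Nesting different blocks at different spatial scales is the mechanism by which Lie (\cite{L2}) produced the fourfold logarithm in one variable.

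The additional difficulty here is that only about $\log A$ widely separated frequencies can be prescribed by a Riesz product of height $A$. Those frequencies must serve about $n^{d-1}$ eccentricities at each of $h+1$ levels, with $n$ almost as large as $\log A$. This is possible because the sign pattern needed at a point depends on the eccentricity only through a small matrix over the prime field.

\medskip
3) Part b) holds for every sequence of rectangles whose sides tend to infinity, but we prove that it is sharp only in the lacunary case. The argument for part a) uses the lacunarity of every side. It does not give the optimal class in Sj\"olin's theorem, where one side is unrestricted, nor for the full sequence of cubes. In particular, we do not determine the critical power of the logarithm for the full sequence of partial sums in one variable.

\end{document}
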